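\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stationary Nets and the Soul Conjecture]{Stationary Nets and the Soul Conjecture for Alexandrov Spaces with Large Asymptotic Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the soul conjecture for noncompact Alexandrov spaces of nonnegative curvature whose asymptotic cone has the largest dimension that the soul allows. For these spaces the Sharafutdinov retraction is a submetry, and it is the only 1-Lipschitz retraction onto the soul. This covers every $n$-dimensional space with an asymptotic cone of dimension at least $n-2$. The main tool is a general existence theorem: in a compact Alexandrov space without boundary, almost every shortest path is an edge of a finite stationary weighted geodesic net.
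\end{abstract}
\maketitle

\section{Introduction}

A compact Alexandrov space without boundary behaves in many respects like a closed manifold. When it is oriented, Jaramillo, Perales, Rajan, Searle and Siffert \cite{JPRSS} showed that it carries an integral current of weight one with zero boundary. Kapovitch, Lytchak and Petrunin \cite{KLP}, together with Bru\`e, Mondino and Semola \cite{BMS}, showed that it carries a measure preserving geodesic flow. One would like to turn such weak forms of closedness into the rigidity theorems of Riemannian geometry.

The soul theorem is a natural test. A complete noncompact manifold of nonnegative sectional curvature retracts onto a closed convex submanifold, its soul \cite{CG}. Perelman \cite{P2} proved that the 1-Lipschitz retraction onto the soul, due to Sharafutdinov, is unique and is a Riemannian submersion. He deduced the soul conjecture of Cheeger and Gromoll: if the curvature is positive somewhere, then the soul is a point. Souls and Sharafutdinov retractions also exist in Alexandrov spaces \cite[6.3]{P1}. However, the proof in \cite{P2} uses the extendability of geodesics and a positive injectivity radius, and neither is available there. This leaves the following problem (see \cite[Open problem 0.4]{L}).
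\begin{center}
\emph{Is the Sharafutdinov retraction of an Alexandrov space a submetry,\\ and does positive curvature near one point force the soul to be a point?}
\end{center}

We answer both questions, in every dimension and codimension, when the space is as large at infinity as its soul permits. No regularity is assumed of the space or of the soul.

\begin{thma}
Let $X$ be a noncompact $n$-dimensional Alexandrov space of nonnegative curvature. Let $S$ be a soul of dimension $k$, and let $r$ be the dimension of the asymptotic cone of $X$. Then $r\le n-k$. If $r=n-k$, the following hold.
\begin{enumerate}
\item The Sharafutdinov retraction is a submetry.
\item It is the only 1-Lipschitz retraction of $X$ onto $S$.
\item If some nonempty open subset of $X$ has curvature $\ge\kappa>0$, then $S$ is a point.
\end{enumerate}
\end{thma}

In the following consequence, the hypothesis does not refer to the soul.

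\begin{corollary}\label{cor}
Conclusions $(1)$--$(3)$ hold for every noncompact $n$-dimensional Alexandrov space of nonnegative curvature whose asymptotic cone has dimension at least $n-2$.
\end{corollary}

Earlier results restrict the dimension or the codimension. Li \cite{L} treated souls of codimension two, and Rong and Wang \cite{RW} proved the soul conjecture in dimension four; see also \cite{LR}. A general proof was announced in the preprint \cite{CDM}, but the later papers \cite{L,RW} treat the problem as open, and we do not use that preprint. For manifolds, the relation between the codimension of the soul and the geometry at infinity was studied by Guijarro and Kapovitch \cite{GK}.

We do not settle the problem when $r<n-k$. In that case we obtain (1) and (2) only on a closed subset that contains rays to every point at infinity and is invariant under the gradient flows of concave functions (Proposition \ref{G}).

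Our substitute for the extension of geodesics in the soul is the next theorem. Stationary nets are defined in Definition \ref{net}. They are finite weighted graphs of shortest paths whose tensions balance at each vertex.

\begin{thmb}
Let $S$ be a compact Alexandrov space of positive dimension, without boundary, with any lower curvature bound. For almost every sequence $(p_1,p_2,\dots)$ in $S$, any two points of $D=\{p_1,p_2,\dots\}$ are joined by an edge of a stationary net with vertices in $D$.
\end{thmb}

Here the measure on sequences is the product of the normalized volume measures. Closed geodesics could not play this role, since a typical convex surface has none \cite{Gr}. For generic Riemannian metrics, Liokumovich and Staffa \cite{LS} proved that stationary nets with integer weights are dense. Our weights are real. The duality that we use to find them is familiar from the theory of tensegrities \cite{RoW}.

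\subsection*{Organization}
Section \ref{s:prelim} collects background material. In Section \ref{s:nets} we prove Theorem B and deduce a rigidity theorem for measure-valued deformations of the identity. Section \ref{s:A} contains the proofs of Theorem A and Corollary \ref{cor}.

\section{Preliminaries}\label{s:prelim}

\subsection{Alexandrov Spaces}

All Alexandrov spaces are complete and finite dimensional. General references are \cite{BGP,BBI,AKP}. We write $|xy|$ for distance and $T_x$ for the tangent cone. The direction of a shortest path from $x$ to $y$ is $\up_x^y$, and $\log_xy=|xy|\up_x^y$. A map is \emph{short} if it is 1-Lipschitz. A short map $P$ is a \emph{submetry} if for every $x$ in its domain and $q$ in its target there is $y\in P^{-1}(q)$ with $|xy|=|P(x)q|$.

A shortest path is \emph{extendable} if it lies in the interior of a longer shortest path. Since shortest paths do not branch, it is then the only one between its endpoints. For each $p$, almost every point is interior to a shortest path starting at $p$ \cite{OS}.

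In a space of dimension $k$, a point $x$ is \emph{regular} if $T_x=\R^k$. Regular points have full measure \cite{OS}. They form a convex set, and the tangent cone is constant along the interior of a geodesic \cite{Pet1}. Fix a small $\delta=\delta(k)>0$. The $(k,\delta)$-strained points form an open, dense, connected Lipschitz manifold. If there is no boundary, its complement has Hausdorff dimension at most $k-2$, and is empty when $k=1$. At a $(k,\delta)$-strained point, every direction makes an angle at most $\pi/2-c(k)$ with the direction to some point of the strainer, where $c(k)>0$. See \cite{BGP}.

\begin{lemma}\label{angles}
Let $x$ be a regular point, joined to $y\ne x$ and to $z\ne x$ by unique shortest paths. If $x_j\to x$, $y_j\to y$ and $z_j\to z$, then $\sphericalangle(y_j,x_j,z_j)\to\sphericalangle(y,x,z)$ for any choice of shortest paths.
\end{lemma}

\begin{proof}
Angles are lower semicontinuous. For the upper bound, choose $y^*$, joined to $x$ by a unique shortest path, with $\up_x^{y^*}$ within $\epsilon$ of $-\up_x^y$. The three angles at $x_j$ formed by $y_j,z_j,y^*$ add up to at most $2\pi$. The two that involve $y^*$ have lower limits at least $\pi-\epsilon$ and $\pi-\sphericalangle(y,x,z)-\epsilon$.
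\end{proof}

Suppose that the $x_j$ are also regular. Given finitely many target points as in the lemma, we can identify $T_{x_j}$ with $T_x$ by linear isometries so that the directions to them converge. In particular, two conditions persist under small perturbations: that such directions positively span the tangent space, and that one of them lies in the interior of the convex cone spanned by the others.

\subsection{The Geodesic Flow}

Let $S$ be a compact $k$-dimensional Alexandrov space without boundary. Let $TS$ be the union of the spaces $T_p$ over regular points $p$. The \emph{Liouville measure} on $TS$ is obtained by integrating Lebesgue measure on $T_p$ against $\cH^k$.

\begin{theorem}\cite{KLP,BMS}\label{flow}
Almost every $v\in TS$ is the initial velocity of a locally minimizing geodesic $\gamma_v:\R\to S$. The flow $\phi_t(v)=\gamma_v'(t)$ preserves the Liouville measure.
\end{theorem}

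Note that the invariant sets $\{|v|\le\rho\}$ have finite measure. Let $\Omega_p\subset T_p$ be the set of all vectors $\log_pq$. The exponential map $\Omega_p\to S$ is Lipschitz and onto. Hence a property of almost every $v\in TS$ holds for $\log_pq$ for almost every pair $(p,q)$.

\begin{lemma}\label{ext}
Almost every pair of points of $S$ is joined by an extendable shortest path.
\end{lemma}

\begin{proof}
Let $c(v)$ be the supremum of the $t$ for which $\gamma_v|_{[0,t]}$ is a shortest path. By homogeneity, $\{c=1\}$ is a null set. The function $t\mapsto t+c(\phi_tv)$ is nondecreasing, so it is continuous at almost every $t$. By Fubini's theorem and invariance of the measure, it is continuous at $t=0$ for almost every $v$. For such a $v$ with $c(v)>1$, the curve $\gamma_v|_{[-t,1+t]}$ is a shortest path for small $t>0$.
\end{proof}

\subsection{Concave Functions and Rays}

Let $X$ be a noncompact Alexandrov space of nonnegative curvature. A function is \emph{concave} if it is concave along all shortest paths. A Lipschitz concave function $f$ has a gradient flow $\Phi^f_s$, $s\ge0$, consisting of short maps. Its trajectories have speed at most $\operatorname{Lip}f$, and they are characterized by the inequalities
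\begin{equation}\label{evi}
\frac{d^+}{ds}\,\frac12|\Phi^f_s(x)\,y|^2\le f(\Phi^f_s(x))-f(y),\qquad y\in X.
\end{equation}
Gradient flows converge when the spaces and functions do. See \cite[Chapter 16]{AKP} and \cite{Pet2}.

The \emph{Busemann function} $b_\alpha(x)=\lim_{T\to\infty}(|x\,\alpha(T)|-T)$ of a ray $\alpha$ is concave and 1-Lipschitz. From each point $x$ there is a ray $\beta$ with $b_\alpha(\beta(t))=b_\alpha(x)-t$, and $\Phi^{b_\alpha}_t(\beta(t))=x$.

\begin{lemma}\label{pyth}
Let $\alpha$ be a ray from $p$, let $z=\alpha(T)$ with $T>0$, and let $y\neq p$ satisfy $b_\alpha(y)=b_\alpha(p)$. Then $|zy|^2\ge T^2+|py|^2$. If equality holds, then $\sphericalangle(y,z,p)$ equals its comparison angle.
\end{lemma}

\begin{proof}
We have $b_\alpha\le|\cdot\,\alpha(2T)|-2T$, with equality at $z$. Concavity of $b_\alpha$ along a shortest path from $z$ to $y$, followed by angle comparison, gives
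\[
T=b_\alpha(y)-b_\alpha(z)\le|zy|\cos\sphericalangle(y,z,p)\le\frac{|zy|^2+T^2-|py|^2}{2T}.\qedhere
\]
\end{proof}

We will use the rigidity case of hinge comparison \cite{GM}. If the angle of a hinge equals its comparison angle, then the hinge and some shortest path between its ends bound an isometrically embedded flat triangle.

Fix $o\in X$. As $t\to\infty$, the spaces $(t^{-1}X,o)$ converge to a Euclidean cone $K$ of nonnegative curvature, the \emph{asymptotic cone} \cite{Sh}. A ray $\alpha$ from $o$ converges to the ray through a unit vector $\omega\in K$, and every unit vector arises this way. The comparison angles at $o$ between two such rays decrease to the angle between their limits. This gives the lower bound in
\begin{equation}\label{buslim}
t^{-1}b_\alpha\longrightarrow-\langle\,\cdot\,,\omega\rangle\quad\text{on }K.
\end{equation}
The upper bound follows from $b_\alpha\le|\cdot\,\alpha(Lt)|-Lt$ by letting $t\to\infty$ and then $L\to\infty$.

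Finally, we need only the following properties of a soul $S\subset X$ \cite[6.3]{P1}. It is a compact convex subset, it has no boundary as an Alexandrov space, and there is a short retraction $X\to S$.

\section{Stationary Nets via the Geodesic Flow}\label{s:nets}

Throughout this section, $S$ is a compact Alexandrov space of dimension $k\ge1$ without boundary.

\begin{definition}[{\bf Stationary Net}]\label{net}
A \emph{stationary net} is a finite set of regular points of $S$, called vertices, with weights $w_{pq}=w_{qp}\ge0$ on pairs of distinct vertices. The pairs with $w_{pq}>0$ are called edges. We require that each edge be joined by an extendable shortest path, that the edge directions at each vertex $p$ span $T_p$, and that
\[
\sum_qw_{pq}\up_p^q=0.
\]
\end{definition}

\subsection{Construction of the nets}

\begin{definition}[{\bf Typical Vector}]
A nonzero $v\in TS$ is \emph{typical} if $\gamma_v$ is defined on $\R$ and the following hold.
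\begin{itemize}
\item[(T1)] If $s\ne t$ are rational and $\gamma_v$ is an extendable shortest path between these times, then $(t-s)\gamma_v'(s)$ is a density point of $\Omega_{\gamma_v(s)}$.
\item[(T2)] Every neighborhood of $\gamma_v(1)$ contains $\gamma_v(-N)$ for some integer $N\ge1$.
\end{itemize}
\end{definition}

Almost every vector is typical, by Theorem \ref{flow}, the Lebesgue density theorem and Poincar\'e recurrence. Together with Lemma \ref{ext}, this shows that for almost every sequence the set $D$ has the following properties.
\begin{itemize}
\item It is dense and consists of regular points.
\item Distinct $p,q\in D$ are joined by an extendable shortest path, and $\log_pq$ is typical.
\item For $p\in D$, the directions from $p$ to any $k$ other points of $D$ are linearly independent.
\end{itemize}
We fix such a $D$ for the rest of the paper.

Let $E=\bigoplus_{p\in D}T_p$ be the algebraic direct sum, and let $E_F=\bigoplus_{p\in F}T_p$ for $F\subset D$. Put
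\[
\varepsilon_{pq}=\up_p^q+\up_q^p\in T_p\oplus T_q .
\]
Let $\cC\subset E$ be the cone of finite nonnegative combinations of the $\varepsilon_{pq}$. Theorem B will follow from two lemmas.

\begin{lemma}\label{resolve}
There is a finite set $F\subset D$ with $\cC+E_F=E$.
\end{lemma}

\begin{proof}
Take $x\in D$ and a finite set $F\subset D\setminus\{x\}$ whose directions from $x$ positively span $T_x$. By Lemma \ref{angles}, the same holds at every point of $D$ in some open neighborhood $U$ of $x$ disjoint from $F$. Consider the convex cones $K_p=T_p\cap(\cC+E_F)$. We must show that $K_p=T_p$ for all $p\in D$. Since $\up_p^q=\varepsilon_{pq}-\up_q^p$, we have
\begin{equation}\label{rule}
-\up_q^p\in K_q\ \Longrightarrow\ \up_p^q\in K_p .
\end{equation}
Taking $q\in F$, we see that $K_p=T_p$ for $p\in D\cap U$.

Now let $p\in D$ be arbitrary, and let $q\in D\cap U$ be different from $p$. By \eqref{rule}, $\up_p^q\in K_p$. These directions span $T_p$ linearly, so it suffices to prove that $-\up_p^q\in K_p$ as well.

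Let $v=\log_pq$. By (T2), $\gamma_v(-N)\in U$ for some $N\geq1$. Choose $l$ so large that $\gamma_v$ is an extendable shortest path on each subinterval of $[-N,0]$ of length at most $2N/l$. Put $x_i=\gamma_v(-iN/l)$, so that $x_0=p$ and $x_l\in U$. For $0\le i<l$ consider the following statements.
\begin{itemize}
\item[$(A_i)$] $\up_{p'}^{q'}\in K_{p'}$ for all $p',q'\in D$ sufficiently close to $x_i$ and $x_{i+1}$, respectively.
\item[$(B_i)$] There is $\eta>0$ such that, for all $p'\in D$ sufficiently close to $x_i$, the cone $K_{p'}$ contains every unit vector within angle $\eta$ of $\up_{p'}^{x_{i+1}}$.
\end{itemize}
Statement $(A_{l-1})$ follows from \eqref{rule}.

Assume $(A_i)$. By (T1), there are finitely many vectors of $\Omega_{x_i}$, arbitrarily close to $\log_{x_i}x_{i+1}$, whose convex hull contains that vector in its interior. After shortening them slightly, they are the logarithms of points $z^a$ near $x_{i+1}$ that are joined to $x_i$ by unique shortest paths. Replace each $z^a$ by a nearby point of $D$. Then Lemma \ref{angles} and $(A_i)$ give $(B_i)$.

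Assume $(B_i)$ with $i\ge1$. If $p',q'\in D$ are close to $x_{i-1}$ and $x_i$, then $\sphericalangle(p',q',x_{i+1})$ is close to $\pi$. Hence $-\up_{q'}^{p'}\in K_{q'}$, and \eqref{rule} gives $(A_{i-1})$.

By descending induction, $(B_0)$ holds. For $p'=p$ it gives $-\up_p^q=\up_p^{x_1}\in K_p$.
\end{proof}

\begin{lemma}\label{monotone}
Suppose that vectors $V(p)\in T_p$, $p\in D$, satisfy
\[
e(p,q):=\langle V(p),\up_p^q\rangle+\langle V(q),\up_q^p\rangle\ge0
\]
for all distinct $p,q\in D$. Then $e\equiv0$.
\end{lemma}

\begin{proof}
First, $V$ is bounded near every regular point $x$. Indeed, by Lemma \ref{angles} there are finitely many points $z^a\in D$ with the following property: for all $p\in D$ near $x$, the convex hull of the $\up_p^{z^a}$ contains a ball of fixed radius about the origin. The bound then follows from $\langle V(p),\up_p^{z^a}\rangle\ge-|V(z^a)|$.

Next, for $v\ne0$ with $\gamma_v$ defined on $\R$, let $\lambda^+(v)$ and $\lambda^-(v)$ be the upper and lower limits of
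\[
\langle V(p),\up_p^{\gamma_v(t)}\rangle\quad\text{as }p\to\gamma_v(0),\ p\in D.
\]
Here $t>0$ is any number for which $\gamma_v|_{[0,t]}$ is extendable. By Lemma \ref{angles} and local boundedness, the choice of $t$ does not matter. The functions $\lambda^\pm$ are finite and measurable. For such a $t$, as $(p,q)\to(\gamma_v(0),\gamma_v(t))$ in $D\times D$, the same lemma gives
\begin{equation}\label{lam}
\liminf e(p,q)=\lambda^-(v)-\lambda^+(\phi_tv),\qquad \limsup e(p,q)=\lambda^+(v)-\lambda^-(\phi_tv).
\end{equation}
Thus $\lambda^+(\phi_tv)\le\lambda^-(v)$. By subdividing $[0,1]$, we get
\[
\lambda^+(\phi_1v)\le\lambda^-(v)\le\lambda^+(v)
\]
for almost every $v$. Apply $\arctan$ and integrate over $\{|v|\le\rho\}$. Since $\phi_1$ preserves the measure, both inequalities are equalities almost everywhere. By \eqref{lam} and Lemma \ref{ext}, for almost every pair $(x,y)$ we have
\begin{equation}\label{zero}
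e(p,q)\to0\quad\text{as }(p,q)\to(x,y).
\end{equation}

Finally, fix distinct $p,q\in D$. By Fubini's theorem there is a countable dense set $D'\subset S\setminus D$ of regular points such that \eqref{zero} holds for all pairs of distinct points of $D'$, and such that each point of $D'$ is joined to $p$ and to $q$ by unique shortest paths. Choose finitely many $z^a\in D'$ whose directions positively span both $T_p$ and $T_q$. Approximating $p$ and $q$ by points of $D'$ and using \eqref{zero}, we find sequences $p_j\to p$, $q_j\to q$ and $z^a_j\to z^a$ in $D$ with
\[
e(p_j,q_j)\to0,\qquad e(p_j,z_j^a)\to0,\qquad e(q_j,z_j^a)\to0.
\]
Identify $T_{p_j}$ with $T_p$ as after Lemma \ref{angles}, and pass to a subsequence along which $V(p_j)\to V^*$. At $z_j^a$, the field $V$ is bounded and the angle between $p$ and $p_j$ tends to zero. Therefore
\[
0\le\lim_j\big(e(p,z_j^a)-e(p_j,z_j^a)\big)=\langle V(p)-V^*,\up_p^{z^a}\rangle
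\]
for every $a$. Hence $V^*=V(p)$. The same argument applies at $q$, and so $e(p,q)=\lim e(p_j,q_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p,q\in D$ be distinct. Enlarge the set $F$ of Lemma \ref{resolve} so that it contains them. We claim that the convex cone $\cC\cap E_F$ is a linear subspace.

If it is not, then, as $E_F$ is finite dimensional, some linear functional on $E_F$ is nonnegative on this cone without vanishing identically on it. Since $\cC+E_F=E$, the extension theorem of M.~Riesz extends it to a functional on $E$ that is nonnegative on $\cC$. A functional on $E$ is a family of vectors $V(p')\in T_{p'}$, and its value on $\varepsilon_{p'q'}$ is $e(p',q')$. By Lemma \ref{monotone} it vanishes on $\cC$, a contradiction.

Hence $-\varepsilon_{pq}\in\cC$. This gives a finite relation $\sum w_{p'q'}\varepsilon_{p'q'}=0$ with nonnegative coefficients and $w_{pq}>0$. Take as vertices the endpoints of the pairs with positive coefficient. The component of the relation in $T_{p'}$ is the balancing condition at $p'$. Any $k$ directions at $p'$ are linearly independent, so at least $k+1$ edges meet there and their directions span $T_{p'}$.
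\end{proof}

\subsection{Rigidity of deformations}

Fix a stationary net. For each edge $pq$, choose a shortest path from a point $p^-$ to a point $q^+$ that passes through $p$ and then $q$ in its interior. Put
\[
h_{pq}(x)=|p^-x|-|p^-p|,\qquad h_{qp}(y)=|q^+y|-|q^+q|.
\]
The triangle inequality gives
\begin{equation}\label{h1}
|xy|\ge|pq|-h_{pq}(x)-h_{qp}(y).
\end{equation}
Hinge comparison gives $h_{pq}(x)\le\langle\log_px,\up_p^q\rangle+C|px|^2$. The edge directions at $p$ balance and positively span $T_p$. Hence there are constants $C,\rho_0>0$, depending on the net, such that
\begin{align}
\sum_qw_{pq}h_{pq}(x)&\le C|px|^2,\label{h2}\\
|px|&\le C\max_q\big(-h_{pq}(x)\big)\quad\text{if }|px|\le\rho_0.\label{h3}
\end{align}
The maximum is over the edges at $p$.

The next theorem replaces the maximum principle in \cite{P2}. It is stated for measures because, in the presence of normal holonomy, a normal direction to the soul need not extend to a single-valued parallel field.

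\begin{theorem}\label{rigid}
For each $p\in D$, let $m_p$ be a Borel probability measure on the space of short curves $a:[0,\infty)\to S$ with $a(0)=p$. Suppose that for all $p,q\in D$ there is a coupling $\pi_{pq}$ of $m_p$ and $m_q$ concentrated on pairs $(a,a')$ satisfying
\begin{equation}\label{star}
|a(s)\,a'(s')|^2\le|pq|^2+(s-s')^2\qquad\text{for all }s,s'\ge0.
\end{equation}
Then each $m_p$ is concentrated on the constant curve.
\end{theorem}

\begin{proof}
By Theorem B it suffices to treat the vertices of one stationary net. We show that their curves are almost surely constant on $[0,\rho_0]$. The argument can then be repeated with shifted time.

Let $pq$ be an edge of length $\ell$, and let $(a,a')$ satisfy \eqref{star}. Put $A=h_{pq}\circ a$, $A'=h_{qp}\circ a'$ and $J=A+A'$. By \eqref{h1} and \eqref{star},
\[
A(s)+A'(s')\ge\ell-\sqrt{\ell^2+(s-s')^2}\ge-\frac{(s-s')^2}{2\ell}.
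\]
Thus $J\ge0$, $J(0)=0$, and
\begin{equation}\label{step}
A(s)-A(s')\ge-J(s')-\frac{(s-s')^2}{2\ell}.
\end{equation}

We claim that
\begin{equation}\label{claim}
A(s)\ge-\Big(2+\frac1\ell\Big)\int_0^s\sqrt J .
\end{equation}
Fix $0<\epsilon\le s$. Let $\tau$ be the least number in $[\epsilon,s]$ with $J(s-\tau)\le\tau^2$. It exists because $J(0)=0$. Then $\sqrt{J(s-u)}>u$ for $\epsilon\le u<\tau$, so $\tau^2\le\epsilon^2+2\int_{s-\tau}^s\sqrt J$. By \eqref{step},
\[
A(s)-A(s-\tau)\ge-\Big(1+\frac1{2\ell}\Big)\Big(\epsilon^2+2\int_{s-\tau}^s\sqrt J\Big).
\]
Repeat this, starting from $s-\tau$. After at most $s/\epsilon$ steps we reach a time less than $\epsilon$, where $A\ge-\epsilon$. Adding the inequalities and letting $\epsilon\to0$ proves \eqref{claim}.

Now put $\Delta(s)=\sum_p\int|p\,a(s)|^2\,dm_p(a)$, where the sum is over the vertices. For $s\le\rho_0$, we apply \eqref{h3}, then \eqref{claim} with the Cauchy--Schwarz inequality, and finally \eqref{h2}. With constants depending only on the net, we obtain
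\begin{align*}
\Delta(s)&\le C_1\int_0^s\sum_{p,q}w_{pq}\int J(u)\,d\pi_{pq}\,du\\
&=2C_1\int_0^s\sum_p\int\sum_qw_{pq}h_{pq}(a(u))\,dm_p(a)\,du\ \le\ C_2\int_0^s\Delta(u)\,du .
\end{align*}
Gronwall's inequality gives $\Delta=0$ on $[0,\rho_0]$.
\end{proof}

\section{The proof of Theorem A}\label{s:A}

Let $X$ and $S$ be as in Theorem A. The theorem is trivial if $S$ is a point, so we assume $k\ge1$. Let $D\subset S$ be as in Section \ref{s:nets}, and let $P:X\to S$ be \emph{any} short retraction. The proof has two steps. We first construct a closed set $G\subset X$ on which $P$ is a submetry, with no assumption on $r$. We then show that $G=X$ when $r=n-k$.

\subsection{Construction of the set $G$}

\begin{definition}[{\bf Section}]
A \emph{section} is a family $(\mu_p)_{p\in D}$ of compactly supported probability measures on $X$ with two properties. Each $\mu_p$ is supported in $P^{-1}(p)$, and any two of them, $\mu_p$ and $\mu_q$, have a coupling supported in $\{(x,y):|xy|\le|pq|\}$. We call such a coupling \emph{horizontal}.
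\end{definition}

Since $P$ is short, $|xy|=|pq|$ on the support of a horizontal coupling. The Dirac measures at the points of $D$ form a section.

\begin{lemma}\label{const}
If $(x,y)$ lies in the support of a horizontal coupling of a section, then $f(x)=f(y)$ for every Lipschitz concave function $f$ on $X$.
\end{lemma}

\begin{proof}
By Theorem B, the given coupling belongs to an edge of a stationary net. Choose horizontal couplings for the other edges.

Let $p$ be a vertex and let $x\in P^{-1}(p)$. For each edge $pq$, let $y_q\in P^{-1}(q)$ satisfy $|xy_q|=|pq|$. Put $x_s=\Phi^f_s(x)$. By \eqref{h1}, $|x_sy_q|\ge|P(x_s)\,q|\ge|pq|-h_{pq}(P(x_s))$. So \eqref{h2} gives
\[
\sum_qw_{pq}|x_sy_q|\ge\sum_qw_{pq}|xy_q|-O(s^2).
\]
Comparing this with \eqref{evi} at $s=0$, we obtain
\begin{equation}\label{super}
\sum_q\frac{w_{pq}}{|pq|}\big(f(y_q)-f(x)\big)\le0.
\end{equation}
Glue the couplings of the edges at $p$ along their common marginal $\mu_p$. Integrate \eqref{super} against the resulting measure and sum over $p$. The total is zero, because each edge occurs twice with opposite signs. Hence \eqref{super} is almost surely an equality.

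The same holds for $\chi\circ f$, where $\chi(t)=t-\sqrt{1+t^2}$ is increasing, Lipschitz and strictly concave. The equality case of Jensen's inequality now gives $f(y_q)=f(x)$ almost surely. The lemma follows by continuity of $f$.
\end{proof}

\begin{lemma}\label{flows}
Let $(\mu_p)$ be a section and let $f$ be concave and 1-Lipschitz. Then for every $s\ge0$ the push-forwards of the $\mu_p$ under $\Phi^f_s$ form a section.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi^f$, and let $(x,y)$ lie in the support of a horizontal coupling of $\mu_p$ and $\mu_q$. By Lemma \ref{const}, $f(\Phi_u(x))-f(y)\le u$. For $s\ge s'$, the shortness of $\Phi_{s'}$ and \eqref{evi} give
\[
|\Phi_s(x)\,\Phi_{s'}(y)|^2\le|\Phi_{s-s'}(x)\,y|^2\le|pq|^2+(s-s')^2.
\]
By symmetry the outer inequality also holds for $s<s'$. Thus Theorem \ref{rigid} applies to the laws of the curves $s\mapsto P(\Phi_s(x))$. It shows that $P\circ\Phi_s=p$ on $\supp\mu_p$. Since $\Phi_s$ is short, it takes horizontal couplings to horizontal couplings.
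\end{proof}

Let $R_p$ be the set of rays in $X$ starting at $p$, with the angle metric. It is compact, and $\alpha\mapsto\alpha(s)$ is continuous on it by hinge comparison. The flat half-strips in the next lemma are known (see \cite{SY} and \cite[Lemma 1.5]{RW}). We include their construction because we also need the isometry that they induce.

\begin{lemma}\label{strips}
For distinct $p,q\in D$ there is a bijective isometry $R_p\to R_q$, $\alpha\mapsto\alpha'$, such that
\[
|\alpha(s)\,\alpha'(s')|^2=|pq|^2+(s-s')^2\qquad\text{for all }s,s'\ge0.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed shortest path in $S$ that contains $p=\gamma(0)$ and $q=\gamma(\ell)$ in its interior. Take $\alpha\in R_p$ and $z=\alpha(T)$. By Lemma \ref{const}, applied to the Dirac section, $b_\alpha$ is constant on $S$. By Lemma \ref{pyth}, the concave function $|z\,\gamma(t)|^2-t^2$ attains its minimum at the interior point $t=0$. Hence it is constant.

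So equality holds in Lemma \ref{pyth} for $y=q$. The points $p,q,z$ therefore span an isometrically embedded flat triangle with a right angle at $p$, two of whose sides are $\alpha|_{[0,T]}$ and $\gamma|_{[0,\ell]}$. Letting $T\to\infty$ along a subsequence, we get an isometrically embedded half-strip $[0,\ell]\times[0,\infty)$. It is bounded by $\alpha$, by $\gamma|_{[0,\ell]}$ and by a ray $\alpha'\in R_q$. Call two rays \emph{parallel} if they bound such a half-strip. By symmetry, every ray from $q$ is also parallel to a ray from $p$.

Suppose that $\alpha,\beta\in R_p$ are parallel to $\alpha',\beta'\in R_q$. The cone $T_qX$ splits off the line tangent to $\gamma$. In this product, the segment from $q$ to $\alpha(s)$ inside the half-strip has logarithm $\ell\,\up_q^p+s\,\dot\alpha'(0)$, and similarly for $\beta$. Hinge comparison at $q$ gives
\[
|\alpha(s)\,\beta(s)|\le2s\sin\tfrac12\sphericalangle(\alpha',\beta').
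\]
Letting $s\to0$, we find $\sphericalangle(\alpha,\beta)\le\sphericalangle(\alpha',\beta')$. By symmetry, equality holds. Thus parallelism is the graph of a bijective isometry.
\end{proof}

Let $G$ be the closure of the set of all points
\begin{equation}\label{gen}
\Phi^{f_l}_{s_l}\circ\dots\circ\Phi^{f_1}_{s_1}(\alpha(s)),
\end{equation}
where $\alpha$ is a ray from a point of $D$, $l\ge0$, and the $f_i$ are concave and 1-Lipschitz. This set does not depend on $P$, and it is invariant under the gradient flows of all such functions.

\begin{proposition}\label{G}
Let $X$ be any noncompact Alexandrov space of nonnegative curvature whose soul $S$ is not a point.
\begin{enumerate}
\item All short retractions $P:X\to S$ agree on $G$.
\item For $x\in G$ and $q\in S$ there is $y\in G\cap P^{-1}(q)$ such that $|xy|=|P(x)\,q|$ and $f(y)=f(x)$ for all Lipschitz concave functions $f$.
\end{enumerate}
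\end{proposition}

\begin{proof}
Fix $o\in D$. The isometry group of $R_o$ is compact. By averaging, $R_o$ carries a probability measure of full support that is invariant under this group. Transfer it to each $R_p$, $p\in D$, by an isometry. The resulting measures $\sigma_p$ do not depend on the isometries chosen, so the maps of Lemma \ref{strips} carry $\sigma_p$ to $\sigma_q$.

Theorem \ref{rigid} now applies to the laws of the curves $P\circ\alpha$. It shows that $P\circ\alpha\equiv p$ for $\sigma_p$-almost every $\alpha\in R_p$, and hence for every $\alpha\in R_p$. So, for each $s$, the laws of $\alpha(s)$ form a section. By Lemma \ref{flows}, the laws of the points \eqref{gen} also form a section $(\mu_p)$, for fixed $s$, $s_i$ and $f_i$. The support of $\mu_p$ is the image of $R_p$ under \eqref{gen}.

In particular, $P$ sends the point \eqref{gen} to $\alpha(0)$, which proves (1). Let $x\in\supp\mu_p$ and $q\in D$. By compactness, the support of a horizontal coupling contains a pair $(x,y)$ with $y\in\supp\mu_q\subset G$. Lemma \ref{const} gives (2) in this case. The general case follows by taking limits.
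\end{proof}

\subsection{The set $G$ is all of $X$}

We need two lemmas. The first says that a partial submetry onto $S$ cannot omit any points when there are no spare dimensions.

\begin{lemma}\label{dim}
Let $Y$ be an Alexandrov space of nonnegative curvature and let $Q:Y\to S$ be short. Suppose that the restriction of $Q$ to a nonempty closed set $Y'\subset Y$ is a submetry. Then $\dim Y\ge k$, and if $\dim Y=k$, then $Y'=Y$.
\end{lemma}

\begin{proof}
Since $Q$ is onto, $\dim Y\ge k$. Assume equality. For $a\in Y'$ and $q\in S$, call $a'\in Y'$ a \emph{lift of $q$ from $a$} if $Q(a')=q$ and $|aa'|=|Q(a)q|$. Let $S_\delta$ be the set of $(k,\delta)$-strained points of $S$, and let $B$ be the topological boundary of $Y'$ in $Y$.

We first show that $Q(B)\cap S_\delta=\emptyset$. Let $a$ be a point of $Y'$ nearest to some $y\notin Y'$, and suppose that $Q(a)\in S_\delta$. For every small $t$ there is a $(k,\delta)$-strainer at $Q(a)$ whose points are at distance $t$ from $Q(a)$. Their lifts from $a$ form a $(k,\delta)$-strainer at $a$, because $Q$ is short. The direction to one of these lifts makes an angle at most $\pi/2-c(k)$ with $\up_a^y$. For small $t$ this lift is closer to $y$ than $a$ is, a contradiction. Every point of $B$ is a limit of such nearest points, and $S_\delta$ is open, so the claim follows. In particular, $Y'$ has interior points.

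Next we bound the fibers of $Q|_{Y'}$. Let $a_1,\dots,a_N\in Y'$ be distinct points in a ball of radius $\rho$, all with the same image $p$. Almost every $q\in S$ is interior to a shortest path from $p$ to some point $q'$. Suppose that $y$ is a lift of $q$ from both $a_i$ and $a_j$, and let $y'$ be a lift of $q'$ from $y$. Then
\[
|a_iy'|\ge|pq'|=|a_iy|+|yy'|,
\]
and likewise for $a_j$. Since shortest paths do not branch and $|a_iy|=|a_jy|$, we get $i=j$. So almost every $q$ has at least $N$ preimages in the concentric ball of radius $\rho+\diam S$. This ball has finite $\cH^k$-measure, so \cite[2.10.25]{F} bounds $N$ independently of $p$.

If $A\subset S$ and $p\in A$, every point of $Y'\cap Q^{-1}(A)$ lies within $\diam A$ of $Y'\cap Q^{-1}(p)$. Thus, within a fixed ball, $Y'\cap Q^{-1}(A)$ is covered by a bounded number of balls of radius $\diam A$. Since $\cH^{k-1}(S\setminus S_\delta)=0$, it follows that $\cH^{k-1}(B)=0$.

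A closed set of zero $\cH^{k-1}$-measure does not disconnect a connected Lipschitz $k$-manifold. So the $(k,\delta)$-strained points of $Y$ outside $B$ form a connected dense set. This set meets $Y'$ and avoids its boundary, so it is contained in $Y'$. Hence $Y'=Y$.
\end{proof}

Take the base point $o$ of the asymptotic cone $K$ to lie in $D$. Choose a unit vector $\omega=\omega_0\in K$ that is a regular point. If $r\ge2$, choose further unit vectors $\omega_1,\dots,\omega_N$ as follows. In the link of $K$, each $\omega_i$ is joined to $\omega$ by a unique shortest path of length $\theta_i\in(0,\pi/2)$, and the directions $u_i$ of these paths at $\omega$ positively span the tangent space of the link. If $r=1$, put $N=0$.

Identify the spaces $T_{s\omega}K$, $s>0$, with $\R^r$ by means of dilations, and let $\partial_\rho$ be the outward radial unit vector. At $s\omega$, the function $-\langle\,\cdot\,,\omega_i\rangle$ has the linear differential $\langle v_i,\cdot\,\rangle$, where
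\[
v_0=-\partial_\rho,\qquad v_i=-\cos\theta_i\,\partial_\rho-\sin\theta_i\,u_i\quad(i\ge1).
\]
These unit vectors span $\R^r$, and $v_0$ lies in the interior of the convex cone $\Lambda$ that they generate. Let $\alpha_i$ be a ray from $o$ that converges to the ray through $\omega_i$, and put $b_i=b_{\alpha_i}$.

\begin{lemma}\label{split}
Suppose that $z_j\in X$ converges to $s\omega$, $s>0$, as $j^{-1}X\to K$. After passing to a subsequence, the unrescaled spaces $(X,z_j)$ converge to a product $(\R^r\times Y,z)$, where $z$ has first coordinate $0$ and $\dim Y\le n-r$. Moreover, $b_i-b_i(z_j)$ converges to $(\xi,y)\mapsto\langle v_i,\xi\rangle$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be an orthonormal basis of $\R^r$. Choose points of $K$ very near $s\omega$, in directions very near $\pm e_l$, and approximate them by points of $j^{-1}X$. Using \eqref{buslim} and a diagonal argument, we obtain points $x^\pm_{j,l}\in X$ with the following properties:
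\begin{itemize}
\item $|z_j\,x^\pm_{j,l}|\to\infty$;
\item their comparison angles at $z_j$ tend to the angles between the vectors $\pm e_l$;
\item $\big(b_i(x^\pm_{j,l})-b_i(z_j)\big)/|z_j\,x^\pm_{j,l}|\to\pm\langle v_i,e_l\rangle$.
\end{itemize}
The shortest paths from $z_j$ to these points subconverge to $r$ mutually orthogonal lines through $z$. The splitting theorem gives the product $\R^r\times Y$. Its dimension is at most $n$.

Let $b$ be a subsequential limit of $b_i-b_i(z_j)$. By concavity of $b_i$, we have $b(te_l)\ge t\langle v_i,e_l\rangle$ for all $t\in\R$ on the copy of $\R^r$ through $z$. The concave function $b-\langle v_i,\cdot\,\rangle$ is then nonnegative on this copy of $\R^r$, and hence vanishes there. Since $|v_i|=1$ and $b$ is 1-Lipschitz, it follows that $b(\xi,y)=\langle v_i,\xi\rangle$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem A]
Consider a sequence $z_j$ as in Lemma \ref{split} for which $\dist(z_j,G)$ is bounded. After passing to a subsequence, $G$ converges to a nonempty closed set $G_\infty\subset\R^r\times Y$, and $P$ converges to a short map $P_\infty$. The points given by Proposition \ref{G}(2) preserve all the $b_i$, and the $v_i$ span $\R^r$. Therefore $P_\infty$ restricts to a submetry on every nonempty slice $G_\infty\cap(\{\xi\}\times Y)$.

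Taking $z_j=\alpha_0(j)\in G$ and applying Lemma \ref{dim}, we obtain $k\le\dim Y\le n-r$. This is the first assertion.

Assume from now on that $r=n-k$. By Lemma \ref{dim}, for any sequence as above, every nonempty slice of $G_\infty$ is all of $\{\xi\}\times Y$. The gradient flow of $b_i$ preserves $G$ and converges to translation in the direction $v_i$. Consequently,
\begin{equation}\label{cone}
(\xi,y)\in G_\infty\ \Longrightarrow\ (\xi+\Lambda)\times Y\subset G_\infty .
\end{equation}

Let $x\in X$. Let $\beta$ be a ray from $x$ along which $b_0$ decreases at unit rate, and put $y_j=\beta(j)$. We have $b_0(y_j)=-j+O(1)$ and $|oy_j|\le j+O(1)$. By \eqref{buslim}, $y_j\to\omega$ as $j^{-1}X\to K$. Let $\gamma_j:[0,\ell_j]\to X$ be a shortest path from $\alpha_0(2j)\in G$ to $y_j$. After rescaling, $\gamma_j$ converges to the radial segment from $2\omega$ to $\omega$. In particular, $\ell_j=j+o(j)$, and $b_0$ increases by $\ell_j-o(j)$ along $\gamma_j$.

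Let $\epsilon>0$ be so small that the closed $\epsilon$-ball about $v_0$ lies in $\Lambda$. We claim that $\dist(y_j,G)<\epsilon$ for all large $j$. Otherwise, along a subsequence, there is a first time $\tau_j$ with $\dist(\gamma_j(\tau_j),G)=\epsilon$. Put
\[
z_j=\gamma_j(\tau_j),\qquad t_j=\min\{\tau_j,1\},\qquad z_j'=\gamma_j(\tau_j-t_j).
\]
After passing to a further subsequence, Lemma \ref{split} applies to $z_j$ with some $s\in[1,2]$, and $t_j\to t$ and $z_j'\to z'$. Then $\dist(z,G_\infty)=\epsilon$.

We check that $z'$ has first coordinate $-tv_0$, by considering two cases along subsequences.

Suppose that $\tau_j\le\ell_j/2$. The mean slope of $b_0\circ\gamma_j$ on $[\tau_j,\ell_j]$ tends to $1$. By concavity, so does its mean slope on $[\tau_j-t_j,\tau_j]$. Since $|z'z|=t$, the assertion follows.

Suppose that $\tau_j>\ell_j/2$. The mean slope of $b_0$ along a shortest path from $z_j$ to $o$ tends to $1$. By concavity, these paths converge to the ray from $z$ in the direction $v_0$. The comparison angle at $z_j$ between $o$ and $\alpha_0(2j)$ tends to $\pi$. So $\gamma_j$, traversed backwards from $z_j$, converges to the opposite ray, and the assertion follows again.

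If $\tau_j<1$ along a subsequence, then $z'\in G_\infty$. Otherwise $t=1$, and $G_\infty$ contains a point within $\epsilon$ of $z'$. In both cases $G_\infty$ contains a point whose first coordinate lies in $-\Lambda$. By \eqref{cone}, $z\in G_\infty$. This contradiction proves the claim.

Now $x=\Phi^{b_0}_j(y_j)$, and $\Phi^{b_0}_j$ is short and preserves $G$. Hence $\dist(x,G)<\epsilon$. Since $\epsilon$ is arbitrarily small, $G=X$. Parts (1) and (2) follow from Proposition \ref{G}.

For part (3), suppose that the curvature is at least $\kappa>0$ near some point $x$, while $k\ge1$. Take a shortest path in $S$ from $P(x)$, of small length $2\ell$, with midpoint $q$ and endpoint $q'$. Apply Proposition \ref{G}(2) twice, to get $y$ over $q$ from $x$, and then $y'$ over $q'$ from $y$. Since $|xy'|\ge2\ell$, the point $y$ is the midpoint of a shortest path from $x$ to $y'$.

Let $\alpha$ be a ray from $y$. Its Busemann function takes the same value at $x$, $y$ and $y'$. By Lemma \ref{pyth}, both $|\alpha(\ell)\,x|$ and $|\alpha(\ell)\,y'|$ are at least $\sqrt2\,\ell$. So the two comparison angles $\tilde\sphericalangle(x,y,\alpha(\ell))$ and $\tilde\sphericalangle(y',y,\alpha(\ell))$, taken in the sphere of curvature $\kappa$, both exceed $\pi/2$. For small $\ell$ the actual angles are at least as large. This is impossible, because they are adjacent and add up to $\pi$.
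\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $k\ge2$, then $r\ge n-2\ge n-k$, and Theorem A applies. The case $k=0$ is trivial.

If $k=1$, then $S$ is a circle. Pull back its universal cover by a short retraction $P$. This gives a connected covering $\tilde X$ of $X$ and a short retraction $\tilde P$ of $\tilde X$ onto the preimage of $S$, which is therefore a line. By the splitting theorem, $\tilde X=\R\times X'$. A short function on this product that equals the first coordinate on the line equals it everywhere. So $\tilde P$ is the projection to $\R$. Hence $P$ is a submetry and is the nearest point projection to $S$, which gives (1) and (2). Finally, $X$ locally splits off an interval, so no nonempty open subset has curvature $\ge\kappa>0$.
\end{proof}

\end{document}
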